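# Convergence of the large momentum expansion of self-energy diagrams with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large momentum expansion of a massive two-point diagram is generally expected to converge above the highest physical threshold. We prove this for two-loop diagrams with arbitrary masses, in any dimension, and for an infinite class of multi-loop diagrams. We also show that it is false in general: a finite five-loop diagram in four dimensions has its highest threshold at $4m^2$, but its expansion has radius $27m^2/4$. For every graph we prove convergence for $|k^2|>2M^2$, where $M$ is the largest sum of masses on a cut. The constant 2 cannot be lowered in a bound valid for all dimensions.

## 1. Introduction

Radiative corrections with heavy internal particles lead to self-energy diagrams that depend on several masses. At large external momentum squared $k^2$, such diagrams are often replaced by series in $1/k^2$ with logarithms. These series serve both as approximations and as boundary conditions for differential equations, so one needs to know where they converge.

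Davydychev, Smirnov and Tausk [1] constructed the series for two-loop diagrams with arbitrary masses, using the general theorem on asymptotic expansions [2]. They pointed out that this theorem does not imply convergence, and gave numerical evidence for convergence above the highest threshold. The same domain is stated for general masses, without derivation, in eq. (57) of ref. [3], where several one-mass cases are solved explicitly. The domain is known for sunrise diagrams [4], for which coordinate space is particularly useful [5], and in one-loop examples [6]. Convergence of the operator product expansion in coordinate space was proved in ref. [7].

The five-mass two-loop diagram has since been studied analytically [8, 9]. However, a list of its singularities does not settle the question. Because of the logarithms, convergence depends on all the sheets reached by circling $k^2=\infty$. Moreover, the leading Landau singularities can lie arbitrarily far beyond the thresholds (see the quantities $s_\pm$ in ref. [8]). We know of no proof for general masses at two loops, and of no sharp bound for general graphs.

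Here we obtain such results by continuing the diagram in coordinate space, rotating only those vertices that lie near the external ones. The method is an adaptation of exterior complex scaling in quantum mechanics [10]. A ball as the rotated region gives a bound for all graphs, and a thin spheroid gives the threshold at two loops.

The plan is as follows. Section 2 reduces convergence to a geometrical inequality. Section 3 proves the two convergence theorems. Section 4 finds the exact radius for a family of diagrams whose expansions diverge above the highest threshold. Section 5 gives the conclusions. Two auxiliary calculations are placed in Appendices A and B.

## 2. Constructing the analytic continuation

Let $\Gamma$ be a connected graph with $L$ loops, two external vertices and $n$ internal vertices. Each line $e$ has a mass $m_e\ge0$ and a positive integer power $\nu_e$. With $Q^2=-k^2$, the dimensionally regularized Euclidean integral is
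$$
\Phi(Q)=\int\prod_{i=1}^L\frac{d^dp_i}{(2\pi)^d}\prod_e\frac1{(q_e^2+m_e^2)^{\nu_e}} .\tag{1}
$$
We omit one-line loops, which factorize, and scaleless integrals, which vanish. Integrals with numerators reduce to integrals (1) in shifted dimensions [11].

A *cut* divides the vertices into two sets, each containing one external vertex. Its mass is the sum of the masses of the lines joining the two sets. Let $M$ be the largest mass of a cut. A cut is *physical* if both sets span connected subgraphs. The highest threshold $s_{\rm th}$ is the largest squared mass of a physical cut.

We use two known facts. First, the theorem on asymptotic expansions [2] gives
$$
\Phi(Q)\sim\sum_{h=0}^L Q^{hd}\sum_{j\ge0}c_{hj}(d)\,Q^{-2j},\tag{2}
$$
where $h$ counts the loops of the subgraph that is expanded in the masses, and the $c_{hj}$ are meromorphic in $d$. Second, $\Phi$ obeys a linear differential equation in $Q^2$ with rational coefficients and only regular singular points [12]. Hence the series in (2) converge to $\Phi$ for sufficiently large $Q$. The problem is to say how large.

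Expanding (2) about a value $d=d_0$ produces powers of $\ln Q^2$. We say that *the expansion converges for $|k^2|>s$* if, for every $d_0$ and at every order in $d-d_0$, the series multiplying each $Q^{hd_0}\ln^lQ^2$ converges absolutely in that domain, and the total equals the integral.

In coordinate space we place the external vertices at $\pm a\hat z$, where $a=r/2$. The diagram becomes
$$
G(r)=\int\prod_{i=1}^n d^dy_i\prod_e\Delta_e(l_e),\tag{3}
$$
where $l_e$ is the length of line $e$. Up to constants, $\Delta_e(l)$ equals $l^{\nu_e-d/2}K_{d/2-\nu_e}(m_el)$ for $m_e>0$ and $l^{2\nu_e-d}$ for $m_e=0$.

Describe $y_i$ by its axial coordinate $z_i$, its distance $b_i$ from the axis, and a transverse direction. If $\varphi_{ij}$ is the angle between two transverse directions, then
$$
l_{ij}^2=(z_i-z_j)^2+b_i^2+b_j^2-2b_ib_j\cos\varphi_{ij}.\tag{4}
$$
For complex $d$ with $\mathrm{Re}\,d>n$, the measure in (3) is the usual Gram measure. It is proportional to
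$$
\prod_i b_i^{d-2}db_i\,dz_i\;\det(\cos\varphi_{ij})^{(d-n-2)/2}\prod_{i<j}d\cos\varphi_{ij}.
$$

Appendix A shows that, near any $d_0$, the integral (1) is a finite combination of *regular* integrals with the same graph and masses. The coefficients are polynomial in $Q^2$ and rational in $d$. For a regular integral, (3) converges absolutely, and so does
$$
\Phi(Q)=\int_0^\infty dr\,r^{d-1}G(r)\,\mathcal J(Qr),\qquad \mathcal J(x)=(2\pi)^{d/2}x^{1-d/2}J_{d/2-1}(x).\tag{5}
$$
Splitting the Bessel function into Hankel functions, we write $\mathcal J=h_++h_-$, where $h_\pm(x)$ behaves like a power times $e^{\pm ix}$.

**Lemma 1.** *Suppose that, for every regular integral with the given graph and masses, $G$ continues to the Riemann surface of $\ln r$. Suppose also that for every $\delta>0$*
$$
|G(r)|\le Ce^{(\beta+\delta)|r|}\qquad(|r|\ge1)\tag{6}
$$
*in each sector of bounded $\arg r$, locally uniformly in $d$. Then the expansion converges for $|k^2|>\beta^2$.*

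*Proof.* The part of (5) with $r<1$ is entire in $Q$. In the remaining part we treat $h_+$ and $h_-$ separately. For large positive $Q$, we may move the contour so that it follows the unit circle to $\pm i$ and then runs radially outwards. The arc at infinity vanishes by (A.2) for $|\arg r|\le\pi/8$, and by (6) for larger angles.

For complex $Q$, let the radial part have $\arg r=\pm\pi/2-\arg Q$. There $h_\pm$ decreases like $e^{-|Q||r|}$. Thus the regular integrals, and with them $\Phi$, continue to the part $|Q|>\beta$ of the Riemann surface of $\ln Q$.

Now take $d$ on a small circle around $d_0$. The substitution $Q\to e^{i\pi}Q$ multiplies the $h$-th term of (2) by $e^{i\pi hd}$, and these numbers are distinct. Each term is therefore a linear combination of the functions $\Phi(e^{i\pi N}Q)$, $0\le N\le L$, and so is analytic for $|Q|>\beta$.

Cauchy's inequality gives $|c_{hj}(d)|\le C_ss^j$ for every $s>\beta^2$, uniformly on the circle. The same holds on every smaller circle, so $d_0$ is the only possible pole inside. We can therefore extract the Laurent coefficients in $d-d_0$ term by term. ∎

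To obtain (6), fix $r>0$ and a small $\sigma>0$. In section 3 we introduce changes of variables in (3) that depend analytically on a parameter $\tau$ in the strip $|\mathrm{Re}\,\tau|<\sigma/2$. For real $\tau$ they are real, and they turn the integral into $G(re^\tau)$.

Each of them divides space into an *inner* region, which contains the external vertices, and an *outer* region. Let $l_e$ denote the transformed lengths and $l_e^0$ their values at $\tau=0$. Put
$$
w_e=|l_e|\ \text{ if both ends of $e$ are inner},\qquad w_e=-\mathrm{Re}\,l_e\ \text{ otherwise}.
$$
We shall verify three properties. The positive constants $c,C$ may depend on $\sigma$ and on a bound for $|\tau|$, but not on $r$.

- **(a)** We have $cl_e^0\le|l_e|\le Cl_e^0$, and $\arg l_e$ is bounded. The modulus of the measure is at most $C$ times the original measure in dimension $\mathrm{Re}\,d$.
- **(b)** We have $w_e\le Cr-c|l_e|$. If $e$ has an outer end, then $|\arg l_e|\le\pi$.
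- **(c)** For imaginary $\tau$, we have $\sum_em_ew_e\le(\beta+C_0\sigma)r$, where $C_0$ depends only on the graph and the masses.

**Lemma 2.** *If (3) converges absolutely and (a)–(c) hold for all small $\sigma$, then $G$ continues to the Riemann surface of $\ln r$ and satisfies (6).*

*Proof.* Fix $\kappa>0$. Let $\bar\Delta_e$ be the propagator in dimension $\mathrm{Re}\,d$ with mass $\kappa m_e$. At small distances it has the same singularity as $|\Delta_e|$. At large $|x|$, the function $K_\lambda(x)$ is $O(e^{-\mathrm{Re}\,x})$ for $|\arg x|\le\pi$, and $O(e^{|x|})$ in any bounded sector. Hence
$$
|\Delta_e(l_e)|\le C\,\bar\Delta_e(|l_e|)\exp\big(m_ew_e+2\kappa m_e|l_e|\big).
$$
By (a), the integral of $\prod_e\bar\Delta_e(|l_e|)$ is at most a constant times the real integral (3) with all masses multiplied by $c\kappa$. That integral is finite, and it decreases with $r$. By (b), the exponential factor is bounded in the integration variables when $\kappa$ is small.

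The transformed integral is therefore analytic in the strip. It equals $G(re^\tau)$ for real $\tau$, so it provides the continuation.

For imaginary $\tau$, put $\kappa'=2\kappa/c<1$. Apply (c) to a fraction $1-\kappa'$ of $\sum m_ew_e$, and (b) to the rest. This gives
$$
\sum_em_e\big(w_e+2\kappa|l_e|\big)\le\Big(\beta+C_0\sigma+\kappa'C\sum_em_e\Big)r .
$$
Choosing first $\sigma$ and then $\kappa$ small proves (6). All the estimates are locally uniform in $d$. ∎

Both changes of variables will lead to the function
$$
P(v,\gamma)=(1-e^{-v+i\gamma})^{1/2}(1-e^{-v-i\gamma})^{1/2},\qquad \mathrm{Re}\,v>0,\quad\gamma\text{ real},
$$
with principal square roots. It satisfies
$$
\cosh v-\cos\gamma=\tfrac12e^vP^2,\qquad|\arg P|\le\arcsin e^{-\mathrm{Re}\,v}<\pi/2.\tag{7}
$$
The deformed value $v$ of a real quantity $v_0>0$ will always obey
$$
\mathrm{Re}\,v\ge v_0/2,\qquad|v|\le Cv_0.\tag{8}
$$
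Under this condition,
$$
|P(v,\gamma)|\asymp P(v_0,\gamma),\tag{9}
$$
where $\asymp$ means that the ratio lies between two positive constants. Indeed, $|1-e^{-v\pm i\gamma}|$ is comparable to $\min\{1,\mathrm{Re}\,v+\mathrm{dist}(\gamma\mp\mathrm{Im}\,v,2\pi\mathbb Z)\}$. By (8), this is comparable to $\min\{1,v_0+\mathrm{dist}(\gamma,2\pi\mathbb Z)\}$.

## 3. Analytical results

Place the vertices of $\Gamma$ at points $Y_i$ of a ball of unit diameter, in a Euclidean space of any dimension. Put the external vertices at the ends of a diameter. Define
$$
B=\max\sum_{e=(ij)}m_e|Y_i-Y_j|,\tag{10}
$$
where the maximum is over all such placements.

**Theorem 1.** *For every graph, all masses and all positive integer powers, the expansion converges for $|k^2|>B^2$. Moreover, $B\le\sqrt2\,M$, so it converges for $|k^2|>2M^2$.*

*Proof.* Write $|y_i|=R_i=ae^{\xi_i}$. Let $\chi(\xi)$ equal 1 for $\xi\le\sigma$, equal 0 for $\xi\ge2\sigma$, and be linear in between. Keeping all directions fixed, substitute
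$$
R\to R'=Re^{\tau\chi(\xi)},\qquad \xi'=\xi+\tau\chi(\xi).\tag{11}
$$
The inner region is $\xi\le2\sigma$. For two vertices with $\xi_1\ge\xi_2$ and relative angle $\gamma$,
$$
l=R_1'\,P(\xi_1'-\xi_2',\gamma).\tag{12}
$$
The difference $\xi_1'-\xi_2'$ satisfies (8), so (a) follows from (9).

If vertex 1 is outer, then $R_1'$ is positive, and (7) gives $\mathrm{Re}\,l\ge0$. If both ends are outer, $l$ is positive. If vertex 2 is inner, then either $|l|\le Cr$, or $\xi_1$ is large and $\arg l$ is small. This proves (b).

For (c), lines with an outer end have $w_e\le0$. For inner vertices write $R_i'=R_ie^{i\theta_i}$. The inequality of the arithmetic and geometric means gives
$$
|l|^2=|R_1'-R_2'e^{i\gamma}|\,|R_1'-R_2'e^{-i\gamma}|\le R_1^2+R_2^2-2R_1R_2\cos\gamma\cos(\theta_1-\theta_2).
$$
The right-hand side is the squared distance between the real vectors $y_i\otimes(\cos\theta_i,\sin\theta_i)$. These lie in a ball of radius $ae^{2\sigma}$, and the external ones are antipodal at radius $a$. Moving each by $O(\sigma a)$ brings them into the ball of radius $a$. Thus (c) holds with $\beta=B$, and Lemmas 1 and 2 give the first assertion.

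To compare $B$ with $M$, we use the random hyperplane argument of ref. [13]. By convexity, the maximum (10) is attained with all points on the sphere. A line subtending an angle $\vartheta$ then has length $\sin(\vartheta/2)$.

Choose a random cut as follows. With probability $\pi/4$, divide the vertices by a random hyperplane through the centre. Otherwise, assign each internal vertex to either side independently, with equal probabilities. The line is cut with probability at least
$$
\frac\vartheta4+\frac12\Big(1-\frac\pi4\Big)\ge\frac1{\sqrt2}\sin\frac\vartheta2 .
$$
The inequality holds because the left side is the tangent at $\vartheta=\pi/2$ to the concave function on the right. The mean mass of the cut is therefore at least $B/\sqrt2$. ∎

In general $B>M$, even at two loops, so the threshold requires a different contour. We call the graph left after deleting the two external vertices the *interior* of $\Gamma$, with parallel lines counted once.

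**Theorem 2.** *If the interior of $\Gamma$ has no loops, then the expansion converges for $|k^2|>M^2$, for all masses and all positive integer powers.*

*Proof.* We verify (a)–(c) with $\beta=M$, in five steps.

**1. Coordinates.** Take spheroidal coordinates with the external vertices as foci:
$$
z=a\cosh\xi\cos\eta,\qquad b=a\sinh\xi\sin\eta,\qquad \xi\ge0,\quad0\le\eta\le\pi .
$$
Substitute
$$
a\to a'=ae^\tau,\qquad\xi\to\xi'=\xi-\tau\min(1,\xi/\sigma).\tag{13}
$$
The inner region is $\xi\le\sigma$. For an outer vertex, $a'e^{\xi'}=ae^\xi$ is positive.

The measure $b^{d-2}db\,dz$ becomes
$$
a'^d(\sinh\xi'\sin\eta)^{d-2}(\cosh^2\xi'-\cos^2\eta)\,d\xi'\,d\eta .
$$
By (7) and (9), its modulus is comparable to that of the original measure.

For two vertices with $\xi_1\ge\xi_2$, the lengths (4) at $\cos\varphi=\pm1$ factorize:
$$
l_\pm=\tfrac12a'e^{\xi_1'}\,P(\xi_1'-\xi_2',\,\eta_1\mp\eta_2)\,P(\xi_1'+\xi_2',\,\eta_1\pm\eta_2).\tag{14}
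$$
Both $\xi_1'-\xi_2'$ and $\xi_1'+\xi_2'$ satisfy (8), so $|l_\pm|\asymp l_\pm^0$. If one of the vertices is external, then $l_+=l_-$.

**2. Transverse angles.** Since the interior has no loops, the angles $\varphi$ belonging to its lines are independent, each with density proportional to $\sin^{d-3}\varphi$. For integer $d$ this follows by integrating over the directions successively along each tree. It extends to all $d$, because the moments of the cosines are rational in $d$.

For real $\tau$, replace each $\varphi$ by a variable $t\in[0,1]$ defined by
$$
l=tl_++(1-t)l_- .
$$
As $l^2$ is linear in $\cos\varphi$, the normalized angular measure becomes a constant times
$$
[t(1-t)]^\lambda\,\frac{l\,[(l+l_+)(l+l_-)]^\lambda}{(l_++l_-)^{2\lambda+1}}\,dt,\qquad\lambda=\frac{d-4}2.\tag{15}
$$
We continue in $\tau$ at fixed real $t$.

By (14), the ratio $(l_+/l_-)^2$ is a product of two factors of the form $(\cosh v-\cos\gamma)/(\cosh v-\cos\gamma')$. The argument of each factor is bounded by the angle that $[-1,1]$ subtends at $\cosh v$. This angle is
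$$
2\,|\arg\tanh(v/2)|\le2\arctan\frac{|\mathrm{Im}\,v|}{\mathrm{Re}\,v}\le\pi-c,
$$
where the last step uses (8). Therefore $|\arg(l_+/l_-)|\le\pi-c$.

It follows that every positive combination of $l_+$ and $l_-$ is comparable in modulus to its undeformed value. Its argument lies between those of $l_+$ and $l_-$. Applying this to $l$ and to the factors in (15) proves (a).

**3. Lines with an outer end.** For these lines, (7) and (14) give $|\arg l|<\pi$. If both ends are outer, the first $P$ in (14) is positive, and the second has argument at most $\pi/2-c$ in modulus. Hence $\mathrm{Re}\,l\ge c|l|$. If only vertex 1 is outer, then either $|l|\le Cr$, or $\xi_1$ is large and $\arg l$ is small. This proves (b).

**4. Moving the outer vertices inwards.** Let $\tau$ be imaginary. Each $w_e$ is convex in $t$, so in bounding $\sum m_ew_e$ we may replace each length by $l_+$ or $l_-$. The two are interchanged by reversing the sign of one $\eta$. Since the interior has no loops, any choice of signs can be absorbed in the $\eta_i$. We may thus assume that every length is $l_+$, with real $\eta_i$.

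Lines with two outer ends have $w_e\le0$, and we discard them. For an outer vertex $i$, let $S=\sum m_el_e$ be the sum over the lines joining it to inner vertices. Allow $\xi_i$ to be complex, with $\xi_i'=\xi_i-\tau$, and put $\zeta=e^{\sigma-\xi_i}$.

By (14), $f(\zeta)=\zeta S$ is analytic in the unit disc and continuous on its closure, with $f(0)\ge0$. Let $A=\max_{|\zeta|=1}|f|$; we may assume $A>0$. Put $f_0=f(0)/A$. The Schwarz–Pick lemma gives, for $0<\zeta<1$,
$$
\frac{\mathrm{Re}\,f(\zeta)}A\ge\frac{f_0-\zeta}{1-f_0\zeta}\ge-\zeta .
$$
Hence $-\mathrm{Re}\,S\le A$. In turn, $A$ is at most $\sum m_e|l_e|$ evaluated at some position of vertex $i$ with $\mathrm{Re}\,\xi_i'=\sigma$.

This replacement can be made independently for every outer vertex. So $\sum m_ew_e$ is bounded by $\sum m_e|l_e|$ for a configuration in which $0\le\mathrm{Re}\,\xi_i'\le\sigma$ for all $i$.

**5. Reduction to cuts.** Put $Z_i=\cosh(\xi_i'+i\eta_i)$ and $\tilde Z_i=\cosh(\xi_i'-i\eta_i)$. Then (14) reads
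$$
l_+^2=a'^2(Z_1-Z_2)(\tilde Z_1-\tilde Z_2),
$$
so that
$$
|l_+|\le\tfrac a2\big(|Z_1-Z_2|+|\tilde Z_1-\tilde Z_2|\big).
$$
All the $Z_i$ and $\tilde Z_i$ lie within $O(\sigma)$ of the interval $[-1,1]$, with the external vertices at $\pm1$.

For real points $x_i\in[-1,1]$, the sum $\sum m_e|x_i-x_j|$ is the integral over $x\in(-1,1)$ of the mass of the cut $\{i:x_i<x\}$. It is therefore at most $2M$. This gives (c) with $\beta=M$. ∎

We now apply Theorem 2 to the two-loop master diagram, with lines numbered as in ref. [1]. Its interior is the central line 3, and all four of its cuts are physical.

**Corollary.** *For arbitrary masses and positive integer powers, in any dimension and at every order in $\varepsilon$, the expansion of the two-loop master diagram converges for*
$$
|k^2|>s_{\rm th}=\max\big\{(m_1+m_4)^2,\ (m_2+m_5)^2,\ (m_1+m_3+m_5)^2,\ (m_2+m_3+m_4)^2\big\}.\tag{16}
$$

The same argument applies when lines are contracted. The other two-loop topology, with a self-energy insertion, reduces to such contractions by partial fractions. So all two-loop self-energy diagrams converge above their highest thresholds. This domain cannot be enlarged if the integral is singular at $s_{\rm th}$, since the sum of the series is analytic wherever $|k^2|$ exceeds its radius.

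For unit powers and $d=4$, ref. [1] writes the diagram as $-(\pi^4/k^2)\mathcal M$, with $\mathcal M\sim\sum_j\mathcal M_j/(k^2)^j$. Each $\mathcal M_j$ is at most quadratic in $\ln(-k^2)$. For $s_{\rm th}<s<|k^2|$, we obtain
$$
\Big|\mathcal M-\sum_{j=0}^N\frac{\mathcal M_j}{(k^2)^j}\Big|\le C_s\,\big(1+|\ln(-k^2)|\big)^2\,\frac{(s/|k^2|)^{N+1}}{1-s/|k^2|},
$$
with $C_s$ independent of $N$ and $k^2$.

Theorem 2 also gives the threshold for diagrams with arbitrarily many loops. For example, take any tree and join each of its vertices to both external vertices. Every cut is then physical, so $M^2=s_{\rm th}$.

## 4. Divergence above the highest threshold

The hypothesis of Theorem 2 cannot be dropped. Let $\Gamma_n$ have $n\ge3$ internal vertices. Join each pair of them by a line of mass $m$, and join each of them to both external vertices by massless lines. All cuts are physical, and
$$
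s_{\rm th}=M^2=\lfloor n^2/4\rfloor^2m^2 .
$$
Take an even dimension with $4\le d<2n$. Give the massless lines the power $d/2-1$ and the massive lines the power $d/2$. In four dimensions these are ordinary massless propagators and massive propagators with one mass insertion.

Up to a constant,
$$
G(r)=\int\prod_i\frac{d^dy_i}{q_+(y_i)\,q_-(y_i)}\prod_{i<j}K_0(ml_{ij}),\qquad q_\pm(y)=(y\mp a\hat z)^2.\tag{17}
$$
This diagram is finite. A subgraph with $j\ge1$ internal and $t\le2$ external vertices, and at least one line, has degree of convergence $d(j+t-1)-2tj>0$. At large distances the massive lines hold the internal vertices together, and $2n>d$ ensures convergence. In particular, $G$ is integrable over $\mathbb R^d$ and $\Phi$ is bounded.

Its expansion is a polynomial in $\ln Q^2$ whose coefficients are series in $Q^{-2}$. Let $s_*$ be the least number such that all these series converge for $|k^2|>s_*$.

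**Theorem 3.** *We have*
$$
\sqrt{s_*}\ge\frac m2\max\sum_{i<j}|\omega_i-\omega_j|,\tag{18}
$$
*where the maximum is over unit vectors $\omega_1,\dots,\omega_n$ in $\mathbb R^{d-1}$. If $d\ge n$, then*
$$
s_*=\tfrac18\,n^3(n-1)\,m^2.\tag{19}
$$

*Proof.* We isolate the highest logarithm of $G$ by circling $r=0$ many times, and then estimate its growth.

**1. The highest logarithm.** Use the contour (11) with $\sigma=1$ and $\tau=2\pi iN$, where $N$ is a large integer. Put $u_i=\chi(\xi_i)$. In the layer $1<\xi<2$ we have $d\xi'=(1-2\pi iN)\,d\xi$, and elsewhere $d\xi'=d\xi$.

Write $K_0(ml)=-I_0(ml)\ln l+(\text{an entire function of }l^2)$. By (12),
$$
\ln l_{ij}=2\pi iN\min(u_i,u_j)+\ln\max(R_i,R_j)+\ln P .
$$
Uniformly in $N$, we have $|\ln P|\le C+\big|\ln|1-e^{-|\xi_i-\xi_j|}|\big|$. All powers of this bound are locally integrable.

The factors $1/q_\pm$ are unchanged outside the layer and uniformly bounded inside it. A line with an outer end has no term proportional to $N$, and it decreases exponentially with distance, uniformly in $N$.

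Consequently, with $p=n+n(n-1)/2$, the integral $G(e^{2\pi iN}r)$ equals its leading part up to $O(N^{p-1})$. In the leading part all the vertices lie in the layer, each vertex supplies one factor $N$, and so does each massive line. It is a non-zero constant times
$$
N^p\int_{[0,1]^n}d^nu\,\prod_{i<j}\min(u_i,u_j)\;\Psi\big(R_1e^{2\pi iNu_1},\dots,R_ne^{2\pi iNu_n}\big),
$$
where
$$
\Psi(R_1,\dots,R_n)=\int\prod_i\frac{R_i^d\,d\Omega_i}{q_+(y_i)\,q_-(y_i)}\prod_{i<j}I_0(ml_{ij}).
$$
The function $\Psi$ is single-valued and analytic for $|R_i|>a$. As $N\to\infty$, the Riemann–Lebesgue lemma removes every term of its Laurent series except the constant one. The remaining $u$-integral is positive.

The constant term is given by eq. (B.1), applied to each vertex. We obtain
$$
g(r)\equiv\lim_{N\to\infty}\frac{G(e^{2\pi iN}r)}{N^p}=A_n\,r^{n(d-4)}\Big\langle\prod_{i<j}J_0\big(\tfrac12mr|\omega_i-\omega_j|\big)\Big\rangle,\tag{20}
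$$
with $A_n\ne0$. The brackets denote the average over independent unit vectors $\omega_i\in\mathbb R^{d-1}$.

For imaginary $r$, each $J_0$ becomes a positive function $I_0$, so no cancellation is possible. The exponential growth rate of $|g(it)|$ as $t\to+\infty$ is therefore exactly the right-hand side of (18).

**2. The consequence of convergence.** Let $Q_0>\sqrt{s_*}$. Invert (5), with Abel summation at infinity:
$$
G(r)=(2\pi)^{-d}\int_0^\infty dQ\,Q^{d-1}\Phi(Q)\,\mathcal J(Qr).
$$
The part with $Q<Q_0$ is entire in $r$ and is $O(e^{Q_0|r|})$. In the rest, $\Phi$ is given by its expansion. As in Lemma 1, split $\mathcal J$ into $h_\pm$, follow the circle $|Q|=Q_0$ to $\arg Q=\pm\pi/2-\arg r$, and then go radially outwards. This shows that $G(r)=O(e^{Q_0|r|})$ for $|r|\ge1$, in every bounded sector.

In this representation, $G(e^{2\pi iN}r)$ consists of three parts:

- the same entire function;
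- the integrals of $Q^{d-1}\Phi(e^{-2\pi ij}Q)\mathcal J(Qr)$ around $|Q|=Q_0$, for $1\le j\le N$;
- the original contour integrals, with $\Phi(Q)$ replaced by $\Phi(e^{-2\pi iN}Q)$.

Since $\Phi$ is a polynomial in $\ln Q^2$ with single-valued coefficients, the functions $\Phi(e^{-2\pi ij}Q)$ span a finite-dimensional space. Hence so do the functions $G(e^{2\pi iN}r)$.

Such a space is closed under pointwise limits on $r>0$. Thus $g$ is a finite linear combination of the $G(e^{2\pi iN}r)$, and by analytic continuation $g(it)=O(e^{Q_0t})$. Comparison with step 1 proves (18).

**3. The exact value.** For $n$ points in a ball of unit diameter, $\sum_{i<j}|Y_i-Y_j|^2\le n^2/4$. The Cauchy–Schwarz inequality then gives
$$
B^2\le m^2\,\frac{n(n-1)}2\,\frac{n^2}4 .
$$
By Theorem 1, this is an upper bound on $s_*$. If $d\ge n$, the $\omega_i$ can form a regular simplex, and (18) gives the same value as a lower bound. ∎

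For $n=3$ and $d=4$, the graph is a massive triangle attached to the external vertices by six massless lines. It has five loops, and
$$
s_{\rm th}=4m^2,\qquad s_*=\tfrac{27}4m^2.\tag{21}
$$

Grouping the terms by powers of $1/k^2$, as in ref. [1], does not restore convergence. The grouped coefficients are polynomials of bounded degree in $\ln Q^2$. If the grouped series converged at infinitely many points with $|k^2|\le s<s_*$, Lagrange interpolation would bound all their coefficients by $Cs^j$. This would contradict the definition of $s_*$.

For even $n$ and $d=n$, eq. (19) gives
$$
s_*/s_{\rm th}=2(n-1)/n\longrightarrow2 .
$$
The constant 2 in Theorem 1 is therefore optimal. In four dimensions, the mean distance between two points of the unit sphere is $4/3$. So (18) gives $\liminf_{n\to\infty}s_*/s_{\rm th}\ge16/9$.

Formula (20) can be compared with ref. [1] by setting $n=2$ and $d=4$. This is the master diagram with only its central line massive and doubled. The average in (20) equals $\sum_j(-1)^j(mr/2)^{2j}/[j!\,(j+1)!]$. Transforming term by term, we find that the coefficient of $\ln^2(-k^2)$ is proportional to $1/[k^2(k^2+m^2)]$. Its first two terms agree with the $m_3^2$-derivative of the terms $m_3^2\ln^2(-k^2)$ in $\mathcal M_1$ and $-\frac12m_3^4\ln^2(-k^2)$ in $\mathcal M_2$.

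## 5. Conclusions

We have shown that the two-loop expansion of ref. [1] converges, at a geometric rate, everywhere above the highest physical threshold. This holds for arbitrary masses and at all orders in $\varepsilon$. More generally, convergence for $|k^2|>M^2$ holds whenever the interior of the graph has no loops.

A single massive triangle in the interior can destroy this property, as eq. (21) shows. For an arbitrary graph, the expansion converges for $|k^2|>B^2$, and hence for $|k^2|>2M^2$. The first bound is attained by the diagrams $\Gamma_n$ with $d\ge n$, and the second is approached as $n$ grows.

Some questions remain open. We have not decided whether the threshold rule can fail at three or four loops. In exactly four dimensions, we locate the best constant in place of 2 only between $16/9$ and 2. Finally, when the heaviest cut is not physical, it may be possible to replace $M^2$ by $s_{\rm th}$ in our bounds.

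## Appendix A: Reduction to regular integrals

Let $\mathcal U$ and $\mathcal V$ be the two Symanzik polynomials of the massless graph. Put $\rho=\mathcal V/\mathcal U$ and $\omega=\sum\nu_e-Ld/2$. The Schwinger representations are
$$
\Phi(Q)=\int d\mu\,e^{-Q^2\rho},\qquad G(r)=\int d\mu\,(4\pi\rho)^{-d/2}e^{-r^2/4\rho},\tag{A.1}
$$
where
$$
d\mu=(4\pi)^{-Ld/2}\,\mathcal U^{-d/2}\prod_e\frac{\alpha_e^{\nu_e-1}e^{-m_e^2\alpha_e}\,d\alpha_e}{\Gamma(\nu_e)} .
$$
Integrating out the overall scale in $\Phi$ leaves $\Gamma(\omega)$ times a projective integral of $\mathcal U^{\omega-d/2}\mathcal F^{-\omega}\prod\alpha_e^{\nu_e-1}$. Here $\mathcal F=Q^2\mathcal V+\mathcal U\sum m_e^2\alpha_e$.

We call an integral *regular* if its projective integral converges absolutely and
$$
\mathrm{Re}\,\omega>0,\qquad\mathrm{Re}\,d>\max\{n,\ 2,\ 4\,\mathrm{Re}\,\omega+1\}.
$$

We use the following result of refs. [14]. Near any $d_0$, a Euclidean Feynman integral is a finite combination of integrals with the same graph, raised powers and dimensions $d+2j$, whose projective integrals converge absolutely. The coefficients are polynomial in the kinematic invariants and rational in $d$.

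Multiply such an integrand by $\mathcal F/\mathcal F$ and expand the numerator. This raises $\omega$ by 1 and $d$ by 2. Doing the same with $\mathcal U/\mathcal U$ raises $d$ by 2 and leaves $\omega$ fixed. Both operations preserve convergence, since the polynomials have positive coefficients. After finitely many steps, all the integrals are regular.

Consider a regular integral with real $d$. Then $\mu$ is positive, and $\Phi$ decreases with the masses. Scaling therefore gives $\Phi(Q)\le Q^{-2\omega}\Phi(1)$ for $Q\le1$. Hence
$$
\mu\{\rho\le t\}\le e\,\Phi(t^{-1/2})\le Ct^\omega\qquad(t\ge1).
$$
By (A.1), $G(r)$ is then finite, and $r^{d-1}G(r)$ is integrable at zero. Also,
$$
G(r)=O\big(|r|^{2\,\mathrm{Re}\,\omega-\mathrm{Re}\,d}\big)\qquad(|r|\to\infty,\ |\arg r|\le\pi/8).\tag{A.2}
$$
Performing the Gaussian integrals over the $y_i$ identifies (3) with (A.1), and positivity shows that (3) converges absolutely.

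Since $\mathcal J(x)=O(x^{(1-\mathrm{Re}\,d)/2})$, the bound (A.2) makes (5) absolutely convergent. Equation (5) then follows from the Hankel transform of a Gaussian. For complex $d$, all these integrands are bounded by constants times those at $\mathrm{Re}\,d$.

## Appendix B: A massless angular integral

Let $d\ge4$ be even, and let $f$ be an entire function on $\mathbb C^d$. Denote by $\Lambda[f]$ the constant term in the Laurent series, for $|R|>a$, of
$$
R^d\int d\Omega\;\frac{f(R\hat y)}{q_+(R\hat y)\,q_-(R\hat y)} .
$$
We show that
$$
\Lambda[f]=C_d\,a^{d-4}\,\langle f(ia\omega)\rangle,\qquad C_d\ne0,\tag{B.1}
$$
where the average is over unit vectors $\omega$ orthogonal to $\hat z$. By continuity, it suffices to take $f$ polynomial.

With $x=\hat y\cdot\hat z$, we have
$$
d\Omega=(1-x^2)^{(d-4)/2}\sqrt{1-x^2}\,dx\,d\omega,\qquad\frac1{q_\pm}=\frac1{R^2}\sum_{k\ge0}\Big(\pm\frac aR\Big)^kU_k(x).
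$$
The Chebyshev polynomials $U_k$ are orthogonal with weight $\sqrt{1-x^2}$.

If $f$ is homogeneous of degree $j$, only the term $k=j+d-2$ contributes to $\Lambda[q_\mp f]$. After the integration over $\omega$, this $U_k$ multiplies a polynomial in $x$ of degree at most $j+d-4$. Thus $\Lambda[q_\mp f]=0$. So $\Lambda$ vanishes on the ideal generated by $q_+$ and $q_-$, which is the ideal generated by $y\cdot\hat z$ and $y^2+a^2$.

Since $\Lambda$ is invariant under rotations about $\hat z$, we may first average $f$ over these rotations. The result is a polynomial in $y\cdot\hat z$ and $y^2$. It follows that $\Lambda[f]=\Lambda[1]\,\langle f(ia\omega)\rangle$.

Finally, the identity $1/(q_+q_-)=(1/q_+-1/q_-)/(4aRx)$ gives
$$
\Lambda[1]=\tfrac12a^{d-4}\Big(\int d\omega\Big)\int_{-1}^1\frac{U_{d-3}(x)}x\,(1-x^2)^{(d-4)/2}\sqrt{1-x^2}\,dx .
$$
By orthogonality, $(1-x^2)^{(d-4)/2}$ may be replaced by 1. The $x$-integral then equals $\pi$ for $d=4$. By the recurrence $U_k=2xU_{k-1}-U_{k-2}$, it changes sign whenever $d$ increases by 2. Hence $C_d\ne0$.

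## References

[1] A.I. Davydychev, V.A. Smirnov and J.B. Tausk, Nucl. Phys. B410 (1993) 325, hep-ph/9307371.

[2] V.A. Smirnov, Commun. Math. Phys. 134 (1990) 109; hep-th/9412063.

[3] D.J. Broadhurst, J. Fleischer and O.V. Tarasov, Z. Phys. C60 (1993) 287, hep-ph/9304303.

[4] F.A. Berends, M. Buza, M. Böhm and R. Scharf, Z. Phys. C63 (1994) 227.

[5] S. Groote, J.G. Körner and A.A. Pivovarov, hep-ph/0506286.

[6] B. Jantzen, arXiv:1111.2589.

[7] S. Hollands and C. Kopper, arXiv:1105.3375.

[8] D. Broadhurst, arXiv:2212.01962.

[9] M. Giroux, A. Pokraka, F. Porkert and Y. Sohnle, arXiv:2401.14307.

[10] B. Simon, Phys. Lett. A71 (1979) 211.

[11] O.V. Tarasov, Phys. Rev. D54 (1996) 6479.

[12] J. Leray, Bull. Soc. Math. France 95 (1967) 313; P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163 (Springer, 1970); for a review in the present context, see J.M. Henn, arXiv:1412.2296, section 2.3.

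[13] M.X. Goemans and D.P. Williamson, J. ACM 42 (1995) 1115.

[14] E. Panzer, arXiv:1401.4361; A. von Manteuffel, E. Panzer and R.M. Schabinger, arXiv:1411.7392, sections 2.1 and 2.4.
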